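# A 2-Approximation for Shortest Common Superstring with Reverse Complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a set of strings, the problem SCS-RC asks for a shortest string that contains each input string or its reverse complement. The best previous approximation ratio is $22/9+\varepsilon$, due to Yamano and Shibuya. We give a deterministic polynomial-time 2-approximation. This matches the best ratio known for the ordinary shortest common superstring problem, and any smaller ratio for SCS-RC would improve that one as well.

## 1. Introduction

Let $\Gamma$ be a finite alphabet with an involution $c\mapsto c^*$. The *reverse complement* of $s=c_1\cdots c_n$ is $s^*=c_n^*\cdots c_1^*$. This covers both DNA reverse complements and plain reversal. Given a finite set $S$ of words, a *solution* of SCS-RC is a word that contains $s$ or $s^*$ for every $s\in S$. Let $\mathrm{OPT}$ be the minimum length of a solution.

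**Previous results.** Jiang, Li and Du [5] proved ratio 4 for SCS-RC and mentioned ratio 3. Yamano and Shibuya obtained $23/8$ [9], then $8/3$ [10], and most recently $22/9+\varepsilon$ [11]. The last is the best ratio we know of. They also showed that the ratio of the algorithm MGREEDY-RC is exactly 3 [11].

For the ordinary problem SCS, Chukhin, Kulikov, Mihajlin and Smal obtained $7/3$ [2], and a preprint of OpenAI obtains 2 [8].

**Theorem 1.** *There is a deterministic polynomial-time algorithm that, for every instance of SCS-RC, computes an integer $W\le \mathrm{OPT}$ and a solution of length at most $2W$. The alphabet and the involution may be part of the input.*

A $\beta$-approximation for SCS-RC gives a $\beta$-approximation for SCS [10, Theorem 2]. Hence a ratio below 2 would also be a new record for SCS. Section 7 extends Theorem 1 to circular superstrings and shows that the factor 2 is optimal relative to $W$.

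**What is borrowed.** We work in the hierarchical graph of Golovnev et al. [4] and follow the plan of [8]. That plan computes forced occurrence counts, turns them into periodic closed walks of total cost $W$, and connects these walks at further cost $W$.

Blocked occurrences, budgets, links, requests to hosts, and the opening of cycles of links all come from [8]. So do Lemmas 3 and 7 and the analysis of blocking in Lemma 8. Lemma 9 adapts its host-request lemma. Extremal rotations were used earlier in [1, 7]. We prove everything we need except the Fine–Wilf theorem, and assume no result of [8].

**What is new.** The algorithm of [8] does not apply directly, because the right orientations of the inputs are unknown. Running it on $S\cup S^*$ guarantees only ratio 4. We count occurrences on both strands at once. This gives a graph of cost $2W$, of which we can afford only half. Three additions make the halving possible.

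1. *Parity.* Words with $s=s^*$ are forced to have even counts. The graph then splits into pairs of mirror-image cycles (Lemma 5).
2. *A stronger periodicity rule.* If a periodic text is its own reverse complement, each cycle on it is counted twice but has only one budget. The bound $k+1$ in the periodicity rule of [8] is then too weak for the connection argument. Using parity, we raise it to $2k+1$ (Lemma 4), which is exactly what is needed (Lemma 8).
3. *Connections across strands.* We make the connection steps valid whichever strand their target lies on (Section 6). The orientations in the output are chosen last (Lemma 2).

We also observe that simple cycles can replace the sorted layers of [8] (Lemma 6).

## 2. Walks and periodic texts

We may assume that $S$ is a nonempty set of nonempty words. Let $L$ be their total length. Let $V$ be the set of all substrings of words in $S\cup S^*$, including the empty word $\epsilon$. We discard the letters of $\Gamma$ that are not in $V$. A word $s$ is a *palindrome* if $s=s^*$.

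### The hierarchical graph

The vertex set is $V$. Each nonempty $s\in V$ has two associated edges:

- an *up edge* of cost 1, from $s$ without its last letter to $s$;
- a *down edge* of cost 0, from $s$ to $s$ without its first letter.

The *mirror* $C^*$ of a walk $C$ is obtained by reversing $C$ and replacing each vertex $s$ by $s^*$. Mirroring exchanges the up edge into $s$ with the down edge out of $s^*$, so no edge is its own mirror. A closed walk has equally many up and down edges, so it costs the same as its mirror. A single vertex counts as a closed walk of cost 0.

Two closed walks *touch* if one visits a word $s$ and the other visits $s$ or $s^*$. In a family of closed walks, a member is *rooted* if a chain of touching members joins it to a member that visits $\epsilon$.

**Lemma 2.** *Suppose every member of a finite family of closed walks is rooted. Then one can construct in polynomial time a word whose length is the total cost of the family and which contains $s$ or $s^*$ for every visited word $s$.*

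*Proof.* Add the one-vertex walk at $\epsilon$, and take a spanning tree of the touching relation with this walk as its root. Mirroring does not affect touching. So, going down the tree, we can replace walks by their mirrors until each walk shares a vertex with its parent.

The union of the walks is now connected and balanced. Take an Euler tour starting at $\epsilon$, and write down the letter appended at each up edge. At every moment, the current vertex is a suffix of the word written so far. ∎

### Texts

A *text* is a periodic map $A:\mathbb Z\to\Gamma$. Its *period* always means its least positive period. For an integer interval $I=[a,b)$, write $A[I]=A[a,b)=A(a)\cdots A(b-1)$.

The mirror of $A$ is the text $A^*(x)=A(-1-x)^*$. Thus $A^*[-b,-a)=A[a,b)^*$. Put

$$\kappa(A)=\begin{cases}2&\text{if }A^*\text{ is a translate of }A,\\ 1&\text{otherwise.}\end{cases}$$

The *class* of $A$ is the finite set of all translates of $A$ and $A^*$. All texts in a class have the same period. Fix an order on $\Gamma$, and compare texts lexicographically by their right halves $A[0,\infty)$. The greatest text in a class is its *leader*.

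**Lemma 3.** *Let $A\ne D$ be texts with periods $p$ and $q$.*

*(a) They agree on fewer than $p+q$ consecutive positions, and on fewer than $p$ if $p=q$.*

*(b) If $A$ is a leader and is at least the leader of the class of $D$, then $A[0,q)\ne D[0,q)$.*

*Proof.* (a) By the Fine–Wilf theorem [3], a word of length $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. If the texts agreed on such a word, both would be its $\gcd(p,q)$-periodic extension. The case $p=q$ is immediate.

(b) Suppose $A[0,q)=D[0,q)=u$, and write $X=A[0,\infty)=uX'$. Since $A$ is a leader, $X'\le X$, and so $X\le uX$. Iterating gives $X\le u^\infty=D[0,\infty)\le X$. The two texts therefore agree on $[0,\infty)$, contradicting (a). ∎

### Three kinds of walks

Let $A$ be a text of period $p$.

**Moves.** Write $[a,b)\preceq[a',b')$ if $a\le a'$ and $b\le b'$. If this holds and both intervals spell words of $V$ in $A$, there is a walk from $A[a,b)$ to $A[a',b')$ of cost at most $b'-b$. It goes down to $A[a',b)$, or to $\epsilon$ if $a'>b$, and then goes up.

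**Round trips.** The *round trip* to $s\in V$ goes from $\epsilon$ up to $s$ and down to $\epsilon$. It costs $|s|$ and visits every prefix of $s$.

**Dips.** Let $s=A[a,b)\in V$, and let $K\ge0$ be a multiple of $p$. If $K<|s|$, the *dip of depth $K$ from $s$* deletes $K$ letters, reaching $A[a+K,b)=A[a,b-K)$, and then appends $K$ letters to return to $s$. If $K\ge|s|$, the dip is the round trip to $s$. In both cases it is a closed walk of cost at most $K$ that visits every prefix of $s$ of length at least $|s|-K$.

## 3. Forced counts on two strands

We define a nonnegative integer $m(s)$ for every nonempty word $s$, with $m(s)=0$ for $s\notin V$. For a text $A$, a finite nonempty interval $J=[i,j)$, and an integer $\ell\ge1$, put

$$\beta_A(J)=\sum_{c\ne A(i-1),\ c'\ne A(j)} m\bigl(c\,A[J]\,c'\bigr),$$

$$B_A(\ell)=\sum_{J\supseteq[0,\ell)}\beta_A(J),\qquad F_A(\ell)=m(A[0,\ell))-B_A(\ell).$$

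Here and below, $c$ and $c'$ range over letters. The sum $B_A(\ell)$ has finitely many nonzero terms and involves only words of length at least $\ell+2$.

We impose four conditions.

- **(C1)** $m(s)\ge1$ for $s\in S$.
- **(C2)** $m(s)\ge\sum_c m(cs)$ and $m(s)\ge\sum_c m(sc)$.
- **(C3)** Let $A$ be a text of period $p$, and let $\ell,k\ge1$ satisfy $A[0,\ell+kp)\in V$. If $F_A(\ell+kp)\ge1$, then
$$m(A[0,\ell))\ge B_A(\ell)+\kappa(A)\,k+1 .$$
- **(C4)** $m(s)=m(s^*)$, and $m(s)$ is even if $s$ is a palindrome.

The lower bounds that (C1)–(C3) place on $m(s)$ depend only on the counts of longer words. We can therefore define $m$ on $V\setminus\{\epsilon\}$ in order of decreasing length. Set $m(s)=m(s^*)$ to the largest lower bound placed on either word, rounded up to an even number if $s=s^*$.

Condition (C4) has a consequence that we use several times:

$$\text{the sum of $m$ over any set of nonempty words closed under $*$ is even.}\tag{1}$$

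In particular, $W=\frac12\sum_{c}m(c)$ is an integer.

**Lemma 4.** *Let $T$ be a solution. Let $N(s)$ be the number of occurrences of $s$ in $T$ plus the number of its occurrences in $T^*$. Then $m(s)\le N(s)$ for every nonempty $s$. Consequently $W\le\mathrm{OPT}$.*

*Proof.* The last claim follows from the first, because $\sum_cN(c)=2|T|$.

We prove the first claim by downward induction on length. It is trivial outside $V$. The function $N$ satisfies (C4), so it suffices to show that every lower bound placed on $m(s)$ is at most $N(s)$. For (C1) this holds because $T$ is a solution. For (C2) it follows by induction, since $N$ satisfies (C2).

Now consider an instance of (C3) with $F_A(\ell+kp)\ge1$, and assume $m\le N$ on all words longer than $\ell$. For $J=[i,j)$, let $\rho(J)$ count the occurrences of $A[J]$ that are neither preceded by $A(i-1)$ nor followed by $A(j)$. As with $N$, we add the counts in $T$ and in $T^*$. Put

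$$\mu(J)=\rho(J)-\beta_A(J),\qquad y(J)=A[i-1,j+1).$$

We need four properties.

**(i)** *For every $t\ge1$,*
$$N(A[0,t))-B_A(t)=\sum_{J\supseteq[0,t)}\mu(J).$$
Align an occurrence of $A[0,t)$ with $A$ and extend it in both directions for as long as it agrees with $A$. This gives a unique interval $J\supseteq[0,t)$ and an occurrence counted by $\rho(J)$. The correspondence is a bijection.

**(ii)** *If $|J|\ge\ell$, then $\mu(J)\ge0$.* The occurrences of the words $cA[J]c'$ in the definition of $\beta_A(J)$ give distinct occurrences counted by $\rho(J)$. On these words, $m\le N$ by induction.

**(iii)** *If $y(J')=y(J)$ or $y(J')=y(J)^*$, then $\mu(J')=\mu(J)$.* Both $\rho(J)$ and $\beta_A(J)$ depend only on $y(J)$. Replacing $y(J)$ by its reverse complement exchanges the contributions of $T$ and $T^*$ to $\rho$. It leaves $\beta_A$ unchanged by (C4).

**(iv)** *If $y(J)$ is a palindrome, then $\mu(J)$ is even.* In this case $T$ and $T^*$ contribute equally to $\rho(J)$. The set of words in $\beta_A(J)$ is closed under $*$, so $\beta_A(J)$ is even by (1).

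By induction,
$$N(A[0,\ell+kp))-B_A(\ell+kp)\ge F_A(\ell+kp)\ge1 .$$
By (i), some interval $J_0\supseteq[0,\ell+kp)$ has $\mu(J_0)\ge1$. Again by (i), it remains to prove

$$\sum_{J\supseteq[0,\ell)}\mu(J)\ge\kappa(A)k+1.\tag{2}$$

All terms in (2) are nonnegative by (ii). The $k+1$ intervals $J_0,J_0-p,\dots,J_0-kp$ contain $[0,\ell)$, and each contributes $\mu(J_0)$. This proves (2) if $\kappa(A)=1$. It also proves (2) if $y(J_0)$ is a palindrome, since then $\mu(J_0)\ge2$ by (iv).

In the remaining case, $A^*$ is a translate of $A$. So there is an interval $J_1$ with $y(J_1)=y(J_0)^*\ne y(J_0)$. At least $k$ translates of $J_1$ by multiples of $p$ have their left endpoint in $[-kp,0]$. They have length at least $\ell+kp$, so they contain $[0,\ell)$. Each contributes at least 1 by (iii). They differ from the intervals already counted, because their $y$-word is different. The sum is therefore at least $(k+1)+k$. ∎

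## 4. The base cycles

Let $G$ be the multigraph in which the up edge into $s$ and the down edge out of $s$ have the respective multiplicities

$$\mathrm{up}(s)=m(s)-\sum_c m(cs),\qquad \mathrm{dn}(s)=m(s)-\sum_c m(sc).$$

These are nonnegative by (C2). Telescoping over left extensions gives, for every nonempty word $s$,

$$\sum_{r\text{ ending in }s}\mathrm{up}(r)=m(s).\tag{3}$$

Summing (3) over single letters shows that $G$ has cost $2W$.

The next proof is the usual Euler-tour argument for bidirected graphs, a standard model of double-stranded DNA (see [6]). Condition (C4) supplies the parity it needs.

**Lemma 5.** *One can compute a family $\mathcal C$ of simple directed cycles, of total cost $W$, such that $G$ is the multiset union of $C$ and $C^*$ over all $C\in\mathcal C$.*

*Proof.* The graph $G$ has three properties.

- It is invariant under mirroring, since $\mathrm{up}(s)=\mathrm{dn}(s^*)$.
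- It is balanced. At $s\neq\epsilon$, the in-degree and the out-degree both equal $m(s)-\sum_{c,c'}m(csc')$. At $\epsilon$, both equal $\sum_c m(c)-\sum_{c,c'}m(cc')$.
- Every palindrome, including $\epsilon$, has even out-degree, by these formulas and (1).

In any nonempty multigraph with these properties, start a walk $Q$ along an edge out of some vertex $v_0$. Whenever $Q$ uses an edge, delete that edge and one copy of its mirror. Such a copy is available because the remaining graph stays mirror-invariant and no edge is its own mirror.

Suppose $Q$ currently ends at $v\ne v_0$, having left $v$ exactly $t$ times and entered it $t+1$ times.

- If $v=v^*$, then $Q$ and $Q^*$ together have used $2t+1$ edges out of $v$. The out-degree was even, so an outgoing edge remains.
- If $v\ne v^*$, then $Q^*$ does not start at $v$, so it enters $v$ at least as often as it leaves. More incoming than outgoing edges have thus been deleted at $v$, and again an outgoing edge remains.

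So $Q$ can be continued until it returns to $v_0$. Deleting the closed walks $Q$ and $Q^*$ preserves all three properties. Repeat until no edge remains, and split each $Q$ into simple cycles. Their total cost is half the cost of $G$. ∎

The members of $\mathcal C$ are the *base cycles*. We treat all the cycles $C$ and $C^*$, for $C\in\mathcal C$, as separate objects even if some of them coincide.

### Lifts

Take one of these cycles, of cost $q$, and repeat it forever in both directions. Write the appended letters at consecutive integer positions. They form a text $D$ that is invariant under translation by $q$.

Letters are deleted in the order in which they were appended. So each visited word is $D[x,e)$ for an interval $[x,e)$, called a *window*. An up step increases $e$ by one, and a down step increases $x$ by one. The text together with this sequence of windows is a *lift* of the cycle. It is unique up to translation, and translation by $q$ maps it to itself. Mirroring the text and the windows gives a lift of the mirror cycle.

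**Lemma 6.** *The period of $D$ is exactly $q$.*

*Proof.* Let $p$ be the period, so that $p$ divides $q$. Let $(I_\tau)_{\tau\in\mathbb Z}$ be the windows in order. The numbers $g(\tau)=|I_{\tau+2p}|-|I_\tau|$ are even, and consecutive ones differ by at most 2. They sum to zero over any $2q$ consecutive values of $\tau$. Hence $g(\tau)=0$ for some $\tau$.

For this $\tau$ we have $I_{\tau+2p}=I_\tau+p$, so the cycle repeats a word after $2p$ steps. It is simple and has $2q$ edges, so $p=q$. ∎

We call $q$ the *period* of the cycle. The cycle has exactly $q$ lifts, and their texts are pairwise different. There are $2W$ lifts in all.

For a lift, let $z(x)$ be the largest end of a window with start $x$. Then $z$ is nondecreasing, $z(x)>x$, and $z(x+q)=z(x)+q$. The windows with start $x$ are exactly

$$[x,e)\quad\text{with}\quad z(x-1)\le e\le z(x).\tag{4}$$

A lift *shows $s$ at $I$* if its text spells $s$ on $I$ and some window contains $I$.

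**Lemma 7.** *For every nonempty word $s$ and every interval $I$ of length $|s|$, exactly $m(s)$ lifts show $s$ at $I$.*

*Proof.* Let $I=[x,e)$. Each lift has exactly one up step that moves the end to $e$. The resulting window has the smallest start among all windows with end at least $e$. So the lift shows $s$ at $I$ if and only if this step produces a word ending in $s$.

As we range over the lifts of one cycle, this step ranges over its up edges, once each. Now apply Lemma 5 and (3). ∎

By Lemma 7 and (C1), for every $s\in S$ some base cycle visits a word containing $s$ or $s^*$. By Lemma 2, it remains to root all base cycles by adding closed walks of total cost at most $W$.

## 5. Contacts

The *class* of a base cycle is the class of the texts of its lifts. We may replace any base cycle by its mirror without affecting Section 4. We use this freedom as follows.

Let $C$ be a base cycle whose class has leader $A$. Among all lifts of $C$ and $C^*$, exactly $\kappa(A)$ have text $A$. Choose one of these with the largest value of $z(0)$. Replacing $C$ by $C^*$ if necessary, assume it is a lift of $C$. Call it the *standard lift* of $C$, and denote its function by $z_C$. The *height* of $C$ is $z_C(0)\ge1$. Thus $C$ visits $A[0,z_C(0))$.

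A *contact* for $A$ is a window $R$ of a lift with text $D\ne A$ such that $D[R]=A[R]$. Its *target* is the base cycle $M$ such that this lift belongs to $M$ or $M^*$. Every closed walk that visits $A[R]$ touches $M$. If $A$ has period $p$ and $M$ has period $q$, Lemma 3(a) gives

$$|R|<p+q,\qquad\text{and}\qquad |R|<q\ \text{ if }p=q.\tag{5}$$

**Lemma 8.** *Let $A$ be a leader of period $p$, and let $h$ be the largest height of a base cycle in its class. Let $k\ge1$ and $\ell=h-kp\ge1$. Suppose that at most $k$ base cycles of the class have height at least $\ell$. Then there is a contact $[a,b)$ for $A$ with*
$$-p<a\le0\qquad\text{and}\qquad b\ge\ell .$$

*Proof.* Let $t\ge1$, and consider a lift that shows $A[0,t)$ at $[0,t)$. Let $J=[i,j)$ be the maximal interval containing $[0,t)$ on which its text agrees with $A$. By Lemma 3(a), $J$ is finite unless that text is $A$.

Call the lift *blocked* if $J$ is finite and some window contains $[i-1,j+1)$. By Lemma 7, exactly $\beta_A(J)$ blocked lifts have a given interval $J$. Hence $F_A(t)$ is the number of unblocked lifts that show $A[0,t)$ at $[0,t)$.

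A lift with text $A$ is never blocked, so a cycle of height $h$ gives $F_A(h)\ge1$. By (C3),
$$F_A(\ell)\ge\kappa(A)k+1 .$$

A lift with text $A$ shows $A[0,\ell)$ at $[0,\ell)$ only if $z(0)\ge\ell$. By the choice of standard lifts, it then comes from a base cycle of height at least $\ell$. There are therefore at most $\kappa(A)k$ such lifts. So some unblocked lift with text $D\ne A$ shows $A[0,\ell)$ at $[0,\ell)$. Let $[i,j)$ be its interval of agreement with $A$.

The windows of this lift that contain $[0,\ell)$ are consecutive. The first has end $\ell$, and the last has start 0. Let $[a,b)$ be the first of them with $a\ge i$.

- If it is the very first, then $b=\ell\le j$.
- Otherwise the preceding window is $[i-1,b)$, and $b\le j$ because the lift is unblocked.

Thus $[a,b)\subseteq[i,j)$ is a contact with $a\le0$ and $b\ge\ell$.

Finally, translate the lift to the right by a multiple of $p$ so that $-p<a\le 0$. This translation fixes $A$, so the window remains a contact, and $b$ does not decrease. ∎

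## 6. Rooting the base cycles

Give each base cycle a *budget* equal to its period. The budgets sum to $W$, and every added walk will be charged to them. Some cycles are rooted immediately. The others are placed in blocks or send requests.

**Blocks.** A *block* is a set of $k\ge1$ base cycles from one class, with leader $A$ and period $p$. It comes with a contact for $A$, whose target $M$ has some period $q$, and with a closed walk called its *link*. We require three properties.

- **(B1)** The link costs at most $kp$. It touches $M$ and every cycle of the block.
- **(B2)** Some closed walk of cost at most $(k-1)p$ touches every cycle of the block.
- **(B3)** If $A$ is at least the leader of the class of $M$, then the link visits a word of length less than $q$.

The budgets of a block are reserved, and no link is added, until Section 6.3.

**Requests.** Let $C$ be a base cycle whose class has leader $A$ and period $p$, and let $R$ be a contact for $A$. Then $C$ may send a *request* along $R$ if

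$$C\text{ visits a prefix and a suffix of }A[R],\text{ each of length strictly between }p\text{ and }|R|-p.\tag{6}$$

The target $M$ of $R$ is then called a *host*. Let $q$ be its period. By (5) and (6), $2p<|R|<p+q$. Hence

$$q>p,\qquad\text{and } M\text{ visits a word of length less than }2q.\tag{7}$$

Condition (6) asks for both a prefix and a suffix because a host may receive requests on both strands.

### 6.1 Serving the requests at one host

**Lemma 9.** *Let $M$ be a host, and suppose that requests from the same class use the same contact. Then $M$ and all its requesters can be rooted within the sum of their budgets.*

*Proof.* Fix a lift of $M$, with text $D$ and period $q$. Number the requesting classes $1,\dots,r$. Let class $i$ have leader $A_i$, period $p_i$ and contact $R_i$, with $p_1$ the smallest period.

*Bringing the contacts onto one lift.* If $R_i$ belongs to a lift of $M^*$, mirror that lift together with $A_i$ and $R_i$. The suffix in (6) then becomes a prefix visited by the mirror of the requester. Next translate each lift, together with $A_i$ and $R_i$, onto the fixed lift of $M$.

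Now every $R_i=[a_i,b_i)$ is a window of the fixed lift, and $A_i[R_i]=D[R_i]$. The text $A_i$ need no longer be a leader, but its class is unchanged. For each requester $C$ of class $i$, either $C$ or $C^*$ visits a word $A_i[a_i,e_C)$ with

$$a_i+p_i<e_C<b_i-p_i.\tag{8}$$

After further translations by multiples of $q$, and renumbering classes $2,\dots,r$, we may assume
$$R_1\preceq R_2\preceq\dots\preceq R_r\preceq R_1+q .$$

For $i<j$, the texts $A_i$ and $A_j$ lie in different classes, and they agree on $[a_j,b_i)$ if that interval is nonempty. Lemma 3(a) gives

$$b_i-p_i<a_j+p_j\qquad(1\le i<j\le r).\tag{9}$$

The same argument applies to $R_i$ and $R_1+q$, using the translate of $A_1$ by $q$. Together with (5) for $R_1$, it gives

$$b_i-p_i<a_1+q+p_1\quad(2\le i\le r),\qquad b_1<a_1+q+p_1.\tag{10}$$

*Requesters of a class $i\ge2$.* For such a requester $C$, put
$$Q_C=[\,a_i+p_i,\ \max(e_C,b_1)\,).$$
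This interval lies in $R_i$, so $A_i[Q_C]=D[Q_C]\in V$. By (9), the minimality of $p_1$, and (8),
$$b_1<a_i+p_i+p_1\le a_i+2p_i<e_C+p_i .$$
Therefore
$$[a_i,e_C)\preceq Q_C\preceq[a_i+p_i,\,e_C+p_i).$$
The first and last intervals spell the same word in $A_i$. Two moves in $A_i$ thus give a closed walk of cost at most $p_i$ that touches $C$ and visits $D[Q_C]$. Add it and charge it to $C$.

*The main walk.* Sort these requesters by $e_C$. By (8) and (9), this lists the classes in increasing order, and the starts $a_i+p_i$ increase with $i$. Hence $R_1$, followed by the intervals $Q_C$, is a chain under $\preceq$.

Go up from $\epsilon$ to $D[R_1]$, follow the chain by moves in $D$, and go down to $\epsilon$. The cost is at most the last end in the chain minus $a_1$. By (8) and (10), this is less than $q+p_1$. Add the walk and charge it to $M$ and one requester of class 1.

This walk visits $\epsilon$ and touches $M$ at $D[R_1]$. It touches every requester of class 1 at a prefix of $D[R_1]$. It also visits every word $D[Q_C]$. So $M$ and all its requesters are rooted. ∎

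### 6.2 Processing the classes

Process the classes in order of nondecreasing period. By (7), all requests to a class have been sent before it is processed. Its own budgets are unused at that time.

Let the current class have leader $A$ and period $p$. Let its base cycles be $C_1,\dots,C_n$, with heights $h=h_1\ge\dots\ge h_n$.

**Step 1: hosts.** Root each host of the class, together with its requesters, by Lemma 9.

**Step 2: cycles no higher than a host.** Let $C$ be a non-host whose height is at most that of some host $M$ of the class. We root $C$ within its own budget. If $C$ touches $M$, nothing is needed, so assume it does not.

If $z_C(x)\le z_M(x)$, then $z_C(x)<z_M(x-1)$, since otherwise $[x,z_C(x))$ would be a window of both standard lifts by (4). In particular, $z_C(x-1)\le z_M(x-1)$. Starting from $x=0$, induction gives $z_C(x)<z_M(x-1)$ for all $x\le0$.

By (7) and periodicity, the standard lift of $M$ has a window $[a,b)$ with $a\le0$ and $b-a<2p$. Put $e=z_C(a)$. Then $e<z_M(a-1)\le b$.

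- If $e-a\le p$, add the round trip to $A[a,e)$.
- Otherwise $e>a+p>b-p$. Add the dip of depth $p$ from $A[a,b)$, which touches both $M$ and $C$.

After Steps 1 and 2, the untreated cycles are $C_1,\dots,C_f$ for some $f$, and $C_{f+1},\dots,C_n$ are rooted. If $f=0$, the class is finished.

**Step 3: the top cycles.** Let $k$ be the least index in $\{1,\dots,f\}$ such that $k=f$ or $h_{k+1}<h-kp$. By minimality,

$$h_i\ge h-(k-1)p\qquad(1\le i\le k).\tag{11}$$

Put $\ell=h-kp$. Suppose first that $\ell\le0$, or that $k<n$ and $h_{k+1}\ge\ell$. In either case $k=f$. The dip of depth $kp$ from $A[0,h)$ touches $C_1,\dots,C_k$. It also visits $\epsilon$ or touches the rooted cycle $C_{k+1}$. Add it, charge it to $C_1,\dots,C_k$, and finish the class.

Otherwise $\ell\ge1$, and exactly $k$ cycles of the class have height at least $\ell$. Lemma 8 gives a contact $R=[a,b)$ with $-p<a\le0$ and $b\ge\ell$. Let its target be $M$, of period $q$. Steps 4 and 5 both use this contact.

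**Step 4: a block of top cycles.** If $b\ge h$, skip this step. If $b<h$, make $\{C_1,\dots,C_k\}$ a block, with the link

$$A[0,h)\ \xrightarrow{\text{down}}\ A[a+kp,h)=A[a,\ell)\ \xrightarrow{\text{up}}\ A[a,b)\ \xrightarrow{\text{down}}\ A[0,b)\ \xrightarrow{\text{up}}\ A[0,h).$$

This walk exists because $0<a+kp<h$ and $a\le0<\ell\le b<h$. All its words are substrings of $A[0,h)$ or of $A[R]$. We check the three properties of a block.

*(B1).* The link costs $(b-\ell)+(h-b)=kp$, and it touches $M$ at $A[R]$. Let $i\le k$. If $h_i\ge b$, the last ascent touches $C_i$ at $A[0,h_i)$. If $h_i<b$, then (11) gives
$$\ell\le h_i-p=z_{C_i}(-p)\le z_{C_i}(a)\le h_i<b,$$
so the first ascent touches $C_i$ at $A[a,z_{C_i}(a))$.

*(B2).* By (11), the dip of depth $(k-1)p$ from $A[0,h)$ touches $C_1,\dots,C_k$.

*(B3).* The text of the contact agrees with $A$ on $[0,b)$. Under the hypothesis of (B3), Lemma 3(b) gives $b<q$. The link visits $A[0,b)$.

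**Step 5: the remaining cycles.** Every cycle $C$ that is still untreated has height at most $b$. Indeed, either $b\ge h$, or $C=C_i$ with $i>k$, in which case $h_i<\ell\le b$. Put $e=z_C(a)$. Then $e\le z_C(0)\le b$, so $C$ visits the prefix $A[a,e)$ of $A[R]$. Apply the first case that holds.

1. *$C$ visits a word of length at most $p$.* Add the round trip to that word and charge it to $C$.

2. *$e\ge b-p$.* Make $\{C\}$ a block whose link is the dip of depth $p$ from $A[R]$. The dip visits $A[a,e)$, so (B1) holds. For (B2), take a one-vertex walk. The dip visits a word of length $|R|-p$, which is less than $q$ by (5), so (B3) holds.

3. *$e<b-p$.* Let $C$ send a request along $R$. We verify (6). Since case 1 fails, all words on $C$ are longer than $p$. The prefix $A[a,e)$ is shorter than $|R|-p$. The standard lift of $C$ also has a window $[x,b)$ ending at $b$. Since $z_C(a+p)=e+p<b$, we have $x>a+p$. So $A[x,b)$ is a suffix of $A[R]$ shorter than $|R|-p$.

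This finishes the class. All its requests use the single contact $R$, as Lemma 9 requires, and they are served when the class of $M$ is processed.

### 6.3 Rooting the blocks

After all classes are processed, the blocks are pairwise disjoint and their budgets are unspent. Every base cycle outside the blocks is rooted, and its budget has been charged at most once.

Draw an arc from each block to the block containing its target, if there is one. Every block has at most one outgoing arc, so the directed cycles of this digraph, including loops, are pairwise disjoint.

On each directed cycle, choose a block $\mathcal B$ whose leader is greatest. Let $\mathcal B'$ be its successor, and let $q$ be the period of $\mathcal B'$. We find a word $s$ with $|s|<q$ as follows.

- If $\mathcal B\ne\mathcal B'$, the link of $\mathcal B$ visits such a word by (B3).
- If $\mathcal B=\mathcal B'$, the target of $\mathcal B$ visits such a word by the second part of (5).

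For $\mathcal B'$, add the walk from (B2) and the round trip to $s$, in place of its link. Together they cost at most the budget of $\mathcal B'$. Call $\mathcal B'$ *opened*. Finally, for every block that is not opened, add its link, charged to its own budgets by (B1).

Each opened block $\mathcal B'$ is rooted. If $\mathcal B=\mathcal B'$, the round trip touches the target of $\mathcal B$ directly. Otherwise it touches the link of $\mathcal B$, which was added and touches that target. In both cases the target belongs to $\mathcal B'$, and the walk from (B2) joins it to the other cycles of $\mathcal B'$.

From any other block, following links leads to an opened block or to a base cycle outside all blocks. Hence all base cycles are rooted. Every added walk touches a base cycle or visits $\epsilon$, so the added walks are rooted too. Their total cost is at most $W$.

### 6.4 Proof of Theorem 1

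The base cycles and the added walks are all rooted and have total cost at most $2W$. Lemma 2 turns them into a word of length at most $2W$. This word is a solution by the remark after Lemma 7, and $W\le\mathrm{OPT}$ by Lemma 4.

It remains to check the running time. We have $|V|=O(L^2)$ and $|\Gamma|\le2L$. A text in (C3) is determined by the word $A[0,p)\in V$, and $\ell,k\le L$. So (C3) has polynomially many instances. Each $B_A(\ell)$ is a sum over $O(L^2)$ relevant intervals and $O(L^2)$ pairs of letters. We have $\kappa(A)=2$ exactly when $A[0,p)^*$ is a rotation of $A[0,p)$. All counts are at most $2L$ by Lemma 4. Thus $m$ is computed in polynomial time.

The graph $G$ has $4W\le4L$ edges, and there are $2W$ lifts. A lift is stored as one period of its text and windows. Since windows have length at most $L$, the contact in Lemma 8 is found by inspecting $O(L)$ windows of each lift. There are at most $W$ base cycles, and all remaining steps are explicit operations on polynomially many intervals with polynomially bounded endpoints. ∎

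## 7. Two complements

**Circular superstrings.** In the circular version of SCS-RC, we seek a shortest nonempty word $U$ such that $UUU\cdots$ contains $s$ or $s^*$ for every $s\in S$.

**Corollary 10.** *The circular version has a deterministic polynomial-time 2-approximation.*

*Proof.* The word from Theorem 1 is feasible. Return the shortest feasible word among it and the nonempty members of $V$.

Let $U$ be optimal and let $D$ be the text obtained by repeating $U$. By optimality, its period is $|U|$. If a text $A$ appearing in (C3) lies in the class of $D$, then $A[0,|U|)\in V$ is itself optimal, and we return an optimum.

Otherwise, repeat the proof of Lemma 4 with $D$ and $D^*$ in place of $T$ and $T^*$, counting occurrences modulo $|U|$. That proof needs each maximal interval of agreement with $A$ to be finite, which now follows from Lemma 3(a). The rest is unchanged. Hence $W\le|U|$, and the output has length at most $2|U|$. ∎

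**The factor 2 is optimal relative to $W$.** Take $2n$ distinct letters $c_1,\dots,c_n,c_1^*,\dots,c_n^*$, and let $S$ consist of the $n$ rotations of $c_1\cdots c_n$. No word of $V$ repeats a letter, so (C3) never applies. No nonempty word of $V$ is a palindrome, and each has at most one one-letter extension in $V$ on either side. Hence $m=1$ on $V\setminus\{\epsilon\}$, and $W=n$.

Every solution has $n$ different substrings of length $n$, so $\mathrm{OPT}\ge2n-1$. A proof of a ratio below 2 therefore needs a lower bound other than $W$ alone.
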